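# A short proof of Leung's theorem on biseparating maps between generalized Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung proved that every linear biseparating map between Lipschitz normal generalized Lipschitz spaces over complete metric spaces is a weighted composition operator. We give a short, self-contained proof. It rests on one criterion, which expresses "these functions concentrate at a point where $f$ does not vanish" in terms of addition and disjointness alone. The criterion gives the homeomorphism and the pointwise formula together. It also shows that the countable summation axiom in Leung's definition is not needed.

## 1. The theorem and its background

Throughout, $X,Y$ are complete metric spaces and $E,F$ are nonzero normed spaces, both real or both complex. Neither the metrics nor the functions are assumed bounded. For $f:X\to E$ put

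$$C(f)=\{x:f(x)\ne0\},\qquad \omega_f(t)=\sup\{\|f(x)-f(x')\|:d(x,x')\le t\}.$$

A *modulus function* is a nondecreasing $\sigma:[0,\infty)\to[0,\infty]$ that vanishes at $0$ and is continuous there. Leung [L] considers nonempty sets $\Sigma$ of modulus functions with two properties.

* **(MS1)** If $\sigma_1,\sigma_2\in\Sigma$, then $\sigma_1+\sigma_2\le K\sigma$ for some $\sigma\in\Sigma$ and some constant $K>0$.
* **(MS2)** If $\sigma_n\in\Sigma$, $a_n\ge0$ and $\sum a_n<\infty$, then $\sum a_n(\sigma_n\wedge1)\le K\sigma$ for some $\sigma\in\Sigma$ and some constant $K>0$.

The *generalized Lipschitz space* $\operatorname{Lip}_\Sigma(X,E)$ consists of all $f:X\to E$ with $\omega_f\le K\sigma$ for some $\sigma\in\Sigma$ and some constant $K>0$. By (MS1) it is a vector space. Its members are continuous, and it contains the constants. The spaces of Lipschitz, little Lipschitz and uniformly continuous functions are of this form, as are their subspaces of bounded functions.

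The space is *Lipschitz normal* if, whenever $P,Q\subseteq X$ and $d(P,Q)>0$, some $\psi:X\to[0,1]$ in $\operatorname{Lip}_\Sigma(X,\mathbb R)$ is $0$ on $P$ and $1$ on $Q$.

Write $f\perp g$ if $C(f)\cap C(g)=\emptyset$. An additive bijection $T$ between function spaces is *biseparating* if $f\perp g\iff Tf\perp Tg$ for all $f,g$.

**Theorem.** *Let $\Sigma,\Sigma'$ satisfy (MS1), and suppose that $A=\operatorname{Lip}_\Sigma(X,E)$ and $A'=\operatorname{Lip}_{\Sigma'}(Y,F)$ are Lipschitz normal. Let $T:A\to A'$ be an additive biseparating map. Then there are a homeomorphism $h:X\to Y$ and additive bijections $S_y:E\to F$ such that*

$$Tf(y)=S_y\big(f(h^{-1}(y))\big)\qquad(f\in A,\ y\in Y).$$

*If $T$ is linear, then every $S_y$ is a vector space isomorphism.*

### Previous results

Araujo [A] obtained this representation for bounded uniformly continuous functions, and Araujo and Dubarbie [AD] obtained it for bounded Lipschitz functions. Both proofs rely on compactifications.

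Leung [L, Theorem 16] proved the theorem above for linear $T$, Banach spaces $E,F$, and sets $\Sigma,\Sigma'$ satisfying both (MS1) and (MS2). His is the only proof in that generality that I know. It avoids compactifications and proceeds through fifteen lemmas and propositions, in four stages:

1. Construct an isomorphism between the Boolean algebras of regular closed sets of $X$ and $Y$.
2. Show, using an infinite sum of bump functions, that for each $x$ there is $f$ with $f(x)\ne0$ and $Tf$ bounded.
3. Extract a point map $h$ from the Boolean isomorphism and prove that it is a homeomorphism.
4. Show, using a second infinite sum of bumps, that $f(x)=0$ implies $Tf(h(x))=0$.

Feng and Leung [FL] later treated nonlinear biseparating maps on several classical spaces, including those of Lipschitz and uniformly continuous functions. They too pass from a map of sets to a homeomorphism, and then to a pointwise formula. The general theory is surveyed in [LT].

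### What is new

The new ingredient is Proposition 3, which replaces all four stages. The proof uses no Boolean algebra, compactification or infinite sum of functions. The continuity of $h$ and the preservation of zeros are immediate consequences of the way $h$ is defined.

Leung's theorem is recovered in full. Moreover, (MS2), completeness of $E$ and $F$, and homogeneity of $T$ are not needed. For the classical spaces, the last two relaxations are already in [FL].

Several ideas are borrowed. The description (1) of support inclusion is standard: it underlies "Araujo's lemma" ([L, Lemma 2], [FL, Proposition 2.1]) and appears in [C, §1.1]. Functions that alternate between $f$ and $0$ along a sequence are used in [AD], [L] and [FL]. Cutting off $f$ according to the size of $\|f\|$ appears in [A] and [L], and Lemma 1(b) is a closed formula that does the work of Leung's sums of bumps. No result from these papers is assumed below.

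## 2. Preliminaries

Everything proved for $A$ in this section and the next also applies to $A'$.

Given $x\in X$ and $r>0$, apply Lipschitz normality to $X\setminus B(x,r)$ and $\{x\}$, and multiply the resulting function by a nonzero vector. This gives $p\in A$ with $x\in C(p)\subseteq B(x,r)$. Hence **the sets $C(p)$, $p\in A$, form a base for the topology of $X$.**

For $p,g\in A$, write $p\preceq g$ if $C(p)\subseteq\overline{C(g)}$. Then

$$p\preceq g\iff\text{every $q\in A$ with $q\perp g$ satisfies $q\perp p$.}\tag{1}$$

Indeed, if the open set $C(q)$ misses $C(g)$, it also misses $\overline{C(g)}$. Conversely, if the open set $C(p)\setminus\overline{C(g)}$ is nonempty, it contains a nonempty $C(q)$, and this $q$ is disjoint from $g$ but not from $p$.

**Lemma 1.** *Let $f\in A$.*

*(a) If $f$ is bounded and $\psi:X\to[0,1]$ belongs to $\operatorname{Lip}_\Sigma(X,\mathbb R)$, then $\psi f\in A$.*

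*(b) If $\varphi:\mathbb R\to[0,1]$ is Lipschitz, then $f_\varphi:=\varphi(\log\|f\|)\,f$ belongs to $A$. Here $f_\varphi=0$ where $f=0$.*

*Proof.* (a) If $M>0$ bounds $\|f\|$, then $\omega_{\psi f}\le\omega_f+M\omega_\psi$. Now use (MS1).

(b) Let $L$ be a Lipschitz constant for $\varphi$. Define $\Phi:E\to E$ by $\Phi(0)=0$ and $\Phi(u)=\varphi(\log\|u\|)u$ for $u\neq0$. If $0<\|v\|\le\|u\|$, the inequality $\log s\le s-1$ gives

$$\|\Phi(u)-\Phi(v)\|\le\|u-v\|+L\|v\|\log\frac{\|u\|}{\|v\|}\le(1+L)\|u-v\|.$$

The final bound is trivial when $v=0$. Since $f_\varphi=\Phi\circ f$, we get $\omega_{f_\varphi}\le(1+L)\omega_f$. ∎

**Lemma 2.** *If a sequence $(z_n)$ in a complete metric space does not converge, then there are open sets $P,Q$ with $d(P,Q)>0$, each containing $z_n$ for infinitely many $n$.*

*Proof.* If the range of the sequence is totally bounded, its closure is compact, so the sequence has two distinct cluster points. Take small balls about them. Otherwise some subsequence is $3r$-separated, with $r>0$. Let $P$ and $Q$ be the unions of the open $r$-balls about its odd and its even terms, respectively. ∎

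## 3. The criterion

A sequence $(p_n)$ of nonzero functions *concentrates at* $x$ if every neighbourhood of $x$ contains $C(p_n)$ for all large $n$. There is at most one such point $x$.

**Proposition 3.** *Let $f\in A$, and let $(p_n)$ be a sequence of nonzero elements of $A$. The following are equivalent.*

*(i) The sequence $(p_n)$ concentrates at some point $x$ with $f(x)\ne0$.*

*(ii) For every $g\in A$, either $p_n\preceq g$ for all large $n$, or $p_n\preceq f-g$ for all large $n$.*

*Proof.* (i)⇒(ii). One of $g$ and $f-g$ is nonzero at $x$, hence throughout a neighbourhood of $x$. This neighbourhood contains $C(p_n)$ for all large $n$.

(ii)⇒(i). Taking $g=0$ shows that $p_n\preceq f$ for all large $n$. Discard finitely many terms so that this holds for every $n$. Since $C(p_n)$ is open, the set

$$W_n=C(p_n)\cap C(f)$$

is then dense in $C(p_n)$, and in particular nonempty.

Choose arbitrary points $x_n\in W_n$. If $g=0$ near $x_n$, then $p_n\not\preceq g$. If $g=f$ near $x_n$, then $p_n\not\preceq f-g$. So (ii) implies:

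> (∗) No $g\in A$ equals $0$ near $x_n$ for infinitely many $n$ and also equals $f$ near $x_n$ for infinitely many $n$.

*Step 1: the numbers $t_n=\log\|f(x_n)\|$ converge in $\mathbb R$.* Otherwise take $P,Q\subseteq\mathbb R$ from Lemma 2, and put $\varphi(t)=\min\{1,d(t,P)/d(P,Q)\}$. By Lemma 1(b), $f_\varphi\in A$. This function equals $0$ near $x_n$ when $t_n\in P$, and equals $f$ near $x_n$ when $t_n\in Q$. That contradicts (∗).

*Step 2: the points $x_n$ converge in $X$.* By Step 1, there is a compactly supported Lipschitz $\varphi:\mathbb R\to[0,1]$ equal to $1$ on an open interval containing every $t_n$. Then $f_\varphi\in A$ is bounded and equals $f$ near every $x_n$.

Suppose $(x_n)$ does not converge. Take $P,Q\subseteq X$ from Lemma 2, and use Lipschitz normality to obtain $\psi$ equal to $0$ on $P$ and $1$ on $Q$. Then $\psi f_\varphi$ belongs to $A$ by Lemma 1(a), and it contradicts (∗).

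Thus $x_n\to x$ for some $x\in X$, and $\|f(x)\|=\exp(\lim t_n)>0$.

*Step 3: $(p_n)$ concentrates at $x$.* We have shown that *every* choice of points from the sets $W_n$ converges. Let $D$ be a closed ball of positive radius about $x$. Suppose $W_n\not\subseteq D$ for infinitely many $n$. Replacing $x_n$ by a point of $W_n\setminus D$ at every second such index gives a choice that does not converge, which is impossible. Hence $C(p_n)\subseteq\overline{W_n}\subseteq D$ for all large $n$. ∎

## 4. Proof of the theorem

By (1), $p\preceq g$ if and only if $Tp\preceq Tg$. Since $T$ is an additive bijection, condition (ii) holds for $f$ and $(p_n)$ exactly when it holds for $Tf$ and $(Tp_n)$.

Fix $x\in X$, and choose $p_n\in A$ with $x\in C(p_n)\subseteq B(x,1/n)$. Then $(p_n)$ concentrates at $x$, and each $Tp_n$ is nonzero. Applying Proposition 3 in $A$ and in $A'$, we obtain, for every $f\in A$,

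$$f(x)\ne0\iff(Tp_n)\text{ concentrates at a point where $Tf$ is nonzero.}$$

Taking $f$ to be a nonzero constant shows that $(Tp_n)$ does concentrate at a point. Call this point $h(x)$. The equivalence now reads

$$f(x)\ne0\iff Tf(h(x))\ne0\qquad(f\in A).\tag{2}$$

The same argument for $T^{-1}$ gives $k:Y\to X$ with $Tf(y)\ne0\iff f(k(y))\ne0$. Thus $x$ and $k(h(x))$ belong to the same basic open sets $C(f)$, so they are equal. Likewise $h(k(y))=y$, and $h$ is a bijection. By (2), $h(C(f))=C(Tf)$. So $h$ carries a base of $X$ onto a base of $Y$, and is a homeomorphism.

Finally, let $y=h(x)$. The additive maps

$$A\to E,\quad f\mapsto f(x),\qquad\text{and}\qquad A\to F,\quad f\mapsto Tf(y)$$

are surjective, because $A$ and $A'=T(A)$ contain the constants. By (2) they have the same kernel. Hence $S_y(f(x)):=Tf(y)$ defines an additive bijection $S_y:E\to F$, which is linear if $T$ is. ∎

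## 5. Remark: dropping (MS2) admits new spaces

The set $\Sigma=\{t^\alpha\wedge1:0<\alpha\le1\}$ satisfies (MS1). The space $H=\operatorname{Lip}_\Sigma([0,1],\mathbb R)$ consists of the functions that are Hölder of some positive order. It is Lipschitz normal, so the theorem applies to it.

However, $H$ is not of the form $\operatorname{Lip}_{\Sigma_0}([0,1],\mathbb R)$ with $\Sigma_0$ satisfying (MS2). If it were, the functions $f_n(t)=t^{1/n}$ would satisfy $\omega_{f_n}\le K_n(\sigma_n\wedge1)$ for some $K_n\ge1$ and $\sigma_n\in\Sigma_0$. Then (MS2) would put $f=\sum 2^{-n}K_n^{-1}f_n$ in $H$. But $f(t)-f(0)\ge2^{-n}K_n^{-1}t^{1/n}$ for every $n$, so $f$ is not Hölder of any positive order.
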